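# World-line proof of the ordering of low-lying states of poly-para-phenylene (PPP) and other alternant systems of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the two-photon state of poly-para-phenylene (PPP) lies below the one-photon state at every chain length, once the transfer integral $t$ is below an explicit threshold that does not depend on the length. The result holds in the U–V model for $V<(\sqrt2-1)U$, and in the Pariser–Parr–Pople model with unscreened Ohno interactions. It cannot be extended to $3U/7<V<U/2$. The main step is a size-independent lower bound on the optical gap of a general alternant system, which becomes exact as $t\to0$. We also show that, at any coupling, the product of the lowest triplet and ionic singlet excitation energies of PPP is at most $8t^2$. In the U–V model at strong coupling, each phenyl ring carries an immobile dark singlet below the optical gap. The threshold we obtain does not reach the physical value of $t$.

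## 1. Introduction

Whether a conjugated polymer emits light depends on the symmetry of its lowest excited singlet, since emission usually proceeds from that state [1]. In alternant systems the states are either "covalent" or "ionic", and the dipole operator connects only states of opposite type. In polyenes, electron correlation brings the covalent $2^1A_g^+$ state below the ionic $1^1B_u^-$ state [2]. Calculations on finite chains show that the order changes with the strength of the correlations and of the bond alternation [3].

For PPP, the order has been studied numerically. Anusooya, Pati and Ramasesha [4] applied the density matrix renormalization group (DMRG) to the U–V model with $t=2.4$ eV, $U=11.26$ eV and $V=4.5$ eV. For up to eight rings they found a two-photon state about 1 eV below the one-photon state, and localized on the two central rings. Bursill and Barford [5] later treated the Pariser–Parr–Pople model with higher accuracy. With realistic Ohno parameters they found the opposite order for long chains. The order therefore depends on the parameters, and one would like a sufficient condition that holds for all lengths.

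Exact results have mostly concerned the charge gap. Lieb and Wu [6] obtained it for the Hubbard chain, and Tian [7] bounded it from below by the spin gap on bipartite lattices. Recently Grover [8] proved a size-independent charge gap at strong coupling on any graph. His proof sums over doublon–holon lines that wind around imaginary time, an idea related to earlier work on bosons [9]. It allows a nearest-neighbour repulsion up to $U/2z$ for coordination number $z$, which is $U/6$ in PPP.

These results do not determine the optical gap when intersite interactions are present. For $V=0$, pseudospin symmetry [10] makes every ionic state degenerate with a doubly charged one, so a charge gap implies an optical gap. For $V\ne0$ this symmetry is lost, and the optical state can be an exciton bound far below the charge gap. Such a state is neutral, so no winding number distinguishes it from the ground state. It can also annihilate and pass its excitation to a virtual charge pair elsewhere in the chain.

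In this paper we bound the optical gap directly, allowing for binding, excitation transfer and long-range Coulomb forces. We then derive inequalities showing that a large optical gap forces a dark singlet to lie low. To our knowledge, this gives the first proof of the ordering for PPP that is uniform in length. Section 2 develops the method, Section 3 applies it to the low-lying states, and Section 4 is a summary.

## 2. Symmetrized world-line method for alternant systems

We consider $N$ electrons on a bipartite network of $N$ sites, with site charges $q_x=n_x-1$ and Hamiltonian $H=T+W$:

$$
T=\sum_{\langle xy\rangle}T_{xy},\qquad T_{xy}=-t_{xy}\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}),\qquad W(q)=\frac12\sum_{x,y}\gamma_{xy}q_xq_y. \tag{1}
$$

The $t_{xy}$ are real and nonzero on bonds, and $\gamma$ is real symmetric with $\gamma_{xx}=U$. In the U–V model, $\gamma_{xy}=V\ge0$ on bonds and the other off-diagonal entries vanish. The Ohno interaction is $\gamma_{xy}=U(1+\alpha r_{xy}^2)^{-1/2}$. The ground state energy is $E_0$.

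Let $\epsilon_x=\pm1$ label the sublattices, and put

$$
\eta_x=\epsilon_xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow},\qquad J_x=e^{\pi(\eta_x-\eta_x^\dagger)/2},\qquad J_S=\prod_{x\in S}J_x .
$$

The operator $J_x$ reverses $q_x$ and equals the identity when $x$ is singly occupied. The product $J_xJ_y$ commutes with $T_{xy}$ [10]. The product $J$ over all sites is the alternancy symmetry. It commutes with $H$ and with spin, and $J^2=1$ on neutral states. States with $J=+1$ are called covalent and those with $J=-1$ ionic.

Four constants enter our bound.

- $g=(1+\sqrt2)h$, where $h$ is the largest eigenvalue of the matrix $(|t_{xy}|)$.
- $\Delta_{\rm at}$ is the minimum of $W(q)$ over nonzero neutral configurations with $q_x\in\{0,\pm1\}$.
- $\kappa$ is a positive number such that $W(q)\ge\frac\kappa2\sum_xq_x^2$ for these configurations. We assume that one exists. Then $\Delta_{\rm at}\ge\kappa$.
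- $D=\max_x\sum_{\langle yz\rangle}|\gamma'_{xy}-\gamma'_{xz}|$, where the sum is over bonds. Here $\gamma'$ equals $\gamma$ off the diagonal, and its diagonal may be chosen freely.

Only differences of $\gamma$ appear in $D$, which is why Coulomb interactions can be included. We shall prove that *every ionic eigenvalue $E$ satisfies*

$$
E-E_0\ \ge\ \Delta_*\equiv\Delta_{\rm at}\left[1-\frac{2g+4(Dg^2)^{1/3}}{\kappa}\right]. \tag{2}
$$

No assumption is made about the spin excitations, which may be gapless.

**Charge lines.** Let $\psi$ be normalized, with $H\psi=E\psi$ and $J\psi=-\psi$. Let $P_q$ project on the charge configuration $q$. The Dyson expansion in $T$ gives

$$
e^{-\beta E}=\int d\omega\,\langle\psi|A(\omega)|\psi\rangle\,e^{-\int_0^\beta W(q(s))ds},\qquad A(\omega)=P_{q^{(m)}}(-T)\cdots P_{q^{(1)}}(-T)P_{q^{(0)}}. \tag{3}
$$

A history $\omega$ is a piecewise constant path $q(s)$ in which each jump moves one electron across a bond. The symbol $\int d\omega$ sums over the jumps and integrates over their ordered times.

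A *segment* is a maximal time interval during which a given site is charged. A hop either moves a charge to a neutral site, or creates or annihilates a pair of opposite charges. In each case it joins one segment end on each of its two sites. The segments therefore form disjoint lines. These are closed loops, or arcs with ends at $s=0$ or $s=\beta$.

Each loop is neutral at every time, and hence so is the union $\rho$ of all the arcs. We call $\rho$ and the individual loops the *objects* of the history. An object $\ell$ has charge configuration $q^\ell(s)$ and total segment length $|\ell|$.

**Reversal of lines.** Let $F$ be a set of lines containing all those that touch $s=0$ and none that touch $s=\beta$. Let $\tilde\omega$ be the history with the charges of $F$ reversed. We claim that

$$
A(\omega)=A(\tilde\omega)J. \tag{4}
$$

Consider a hop $q\to q'$ on the bond $xy$. Let $S$ and $S'$ be the sites occupied by $F$ just before and just after it. Then

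$$
J_{S'}P_{q'}T_{xy}P_q=P_{\tilde q'}T_{xy}P_{\tilde q}J_S .
$$

If the hop does not belong to $F$, this holds because $S=S'$ contains neither $x$ nor $y$. If it belongs to $F$, we may enlarge both $S$ and $S'$ to $S\cup\{x,y\}$, because the added sites are neutral. The enlarged operator commutes with $T_{xy}$, and the identity again follows.

Now apply the identity to the successive hops. At $s=\beta$ the set $S$ is empty, and at $s=0$ it contains every charged site. This proves (4). Since $\psi$ is ionic, the reversal changes the sign of the amplitude in (3).

**Linked objects.** The reversal also changes the interaction energy, so we first separate out the objects linked to $\rho$. Define

$$
K(\ell,\ell')=\int_0^\beta ds\sum_{x,y}\gamma_{xy}\,q^\ell_x(s)\,q^{\ell'}_y(s).
$$

For each pair of distinct objects write $e^{-K}=1+(e^{-K}-1)$, and expand the product into graphs. Collecting the graphs according to the connected component $M$ of $\rho$ gives

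$$
e^{-\int W(q)}=\sum_{M\ni\rho}u(M)\,e^{-\int W(q^R)},\qquad u(M)=\prod_{\ell\in M}e^{-K(\ell,\ell)/2}\sum_{G\ {\rm connected}}\ \prod_{e\in G}(e^{-K_e}-1). \tag{5}
$$

Here $R$ is the set of remaining objects, all of which are closed loops.

We use the tree identity of Brydges and Kennedy [11], which for any real symmetric $K$ reads

$$
u(M)=\sum_{{\rm trees}\ \mathcal T}\ \prod_{e\in\mathcal T}(-K_e)\int_{[0,1]^{\mathcal T}}d\lambda\ \exp\Big[-\frac12\sum_{\ell,\ell'\in M}\lambda_{\ell\ell'}K(\ell,\ell')\Big]. \tag{6}
$$

The sum is over spanning trees of $M$. We have $\lambda_{\ell\ell}=1$, and $\lambda_{\ell\ell'}$ is the smallest $\lambda_e$ on the tree path from $\ell$ to $\ell'$.

For $0<z<1$, the edges with $\lambda_e>z$ divide $M$ into connected blocks $B$, and

$$
\frac12\sum_{\ell,\ell'}\lambda_{\ell\ell'}K(\ell,\ell')=\int_0^1dz\int_0^\beta ds\sum_BW(q^B(s)). \tag{7}
$$

Every $q^B(s)$ is neutral with entries $0,\pm1$, so (7) is nonnegative. Bounding the sum over trees by a free choice of parent for each object gives $|u(M)|\le(\beta\sum_{x,y}|\gamma_{xy}|)^{|M|-1}$. The times of $m$ hops have volume $\beta^m/m!$, so the expansion converges absolutely and may be rearranged.

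Suppose that $M$ carries no charge during some time interval. Let $F$ consist of the lines of $M$ that precede the first such interval. Reversing $F$ leaves $R$ unchanged. It also leaves every $K$ within $M$ unchanged, because at any given time either all or none of the charges of $M$ are reversed. The reversal is a measure-preserving involution, and by (4) it changes the sign of the amplitude. All these terms cancel.

Only those $M$ that carry charge throughout $[0,\beta]$ remain. For them, the sum over blocks in (7) is at least $\Delta_{\rm at}$ at every time. It is also at least $\kappa/2$ times the number of charged sites. Hence, for $0<\theta<1$, expression (7) is at least

$$
(1-\theta)\beta\Delta_{\rm at}+\frac{\theta\kappa}{2}\sum_{\ell\in M}|\ell|. \tag{8}
$$

**Summation over the other loops.** At fixed $M$ we sum over $R$ before taking absolute values, as is done for a single line in Refs. [8,9]. Between two hops of $M$, let $S$ be the set of sites it occupies. Over an interval of length $\delta$, the sum produces $e^{-\delta H_{S^c}}$, where $H_{S^c}$ is the Hamiltonian (1) of the other sites.

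This operator acts on neutral states of $S^c$, and there $H_{S^c}\ge E_0$. Indeed, placing one electron on each site of $S$ turns such a state into a trial state for $H$ with the same energy. The propagators thus have norms whose product is at most $e^{-\beta E_0}$.

Each hop of $M$ contributes $T_{xy}$ between charge projectors. Its norm is $|t_{xy}|$ for the motion of a charge, and $\sqrt2|t_{xy}|$ for creation or annihilation of a pair. Let $v(\ell)$ be the product of these norms along $\ell$.

Choose $b>(Dg^2)^{1/3}$, and set $a=g+b$ and $\theta=2(a+b)/\kappa$. We may assume $\theta<1$, since (2) is trivial when $\Delta_*\le0$. Equations (3)–(8) give

$$
e^{-\beta(E-E_0)}\le e^{-(1-\theta)\beta\Delta_{\rm at}}\int dM\sum_{\mathcal T}\prod_{e\in\mathcal T}|K_e|\prod_{\ell\in M}v(\ell)e^{-(a+b)|\ell|}. \tag{9}
$$

Distinct objects never share a site at the same time, so we may replace $\gamma$ by $\gamma'$ in the factors $K_e$. After this replacement we drop the condition that the objects be disjoint. It remains to bound the integral independently of $\beta$.

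**Counting the loops.** The potential of a loop is $\phi^\ell_x(s)=\sum_y\gamma'_{xy}q_y^\ell(s)$. It vanishes before the first hop and after the last, and it changes by $\pm(\gamma'_{xy}-\gamma'_{xz})$ at a hop on the bond $yz$. During the lifetime of the loop, therefore,

$$
|\phi^\ell_x(s)|\le\frac12\sum_{{\rm hops}\ yz\ {\rm of}\ \ell}|\gamma'_{xy}-\gamma'_{xz}|. \tag{10}
$$

We integrate $v(\ell)e^{-a|\ell|}$ over loops that are alive at time $s$ and have $k$ hops, one of which is marked and lies on a given bond $yz$. Follow the loop from the marked hop, starting at $y$. There are four factors.

1. The sign of the first charge gives $2$.
2. The sequence of sites gives at most $|t_{yz}|\,(|t|^{k-1})_{yz}\le h^k$, where $|t|$ is the matrix $(|t_{xy}|)$.
3. Each segment is traversed forwards or backwards in time. A hop has weight $1$ if the direction is kept and $\sqrt2$ if it is reversed, and the directions cannot all agree. Their sum is $(1+\sqrt2)^k+(1-\sqrt2)^k-2\le(1+\sqrt2)^k$.
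4. The first $k-1$ segment lengths determine the last, and their sum $L$ is at least the lifetime. Integration over the time of the marked hop gives at most $L$. Integration of $Le^{-aL}$ over the $k-1$ lengths gives $(k-1)/a^k$.

The total is at most $2\sum_{k\ge2}(k-1)(g/a)^k=2g^2/b^2$. Using (10) and summing over bonds, we find

$$
\int d\ell\,v(\ell)e^{-a|\ell|}|\phi_x^\ell(s)|\le Dg^2/b^2\le b .
$$

Integration along any object $\ell_0$ then yields

$$
\int d\ell\,v(\ell)e^{-a|\ell|}\,|K(\ell_0,\ell)|\le b|\ell_0|. \tag{11}
$$

This is a convergence condition of Kotecký–Preiss type [12]. Let $Z_d(\ell_0)$ be the sum in (9) over trees of depth at most $d$ rooted at $\ell_0$, omitting the weight of the root. Then $Z_0=1$ and

$$
Z_{d+1}(\ell_0)=\exp\int d\ell\,|K(\ell_0,\ell)|\,v(\ell)e^{-(a+b)|\ell|}Z_d(\ell).
$$

By (11) and induction, $Z_d(\ell_0)\le e^{b|\ell_0|}$ for all $d$. The integral in (9) is thus at most $\int d\rho\,v(\rho)e^{-a|\rho|}$.

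For an arc starting at a given endpoint, the last segment is fixed by the condition that it reach $s=0$ or $s=\beta$. The same counting bounds the sum over such arcs by $2\sqrt N\sum_{k\ge0}(g/a)^k=2\sqrt N\,a/b$. There are $2N$ possible endpoints, so

$$
e^{-\beta(E-E_0)}\le(1+2\sqrt N\,a/b)^{2N}\,e^{-(1-\theta)\beta\Delta_{\rm at}} .
$$

Letting $\beta\to\infty$ at fixed $N$ gives $E-E_0\ge(1-\theta)\Delta_{\rm at}$. Letting $b$ decrease to $(Dg^2)^{1/3}$ proves (2).

The bound can be checked in two limits. At $T=0$ it is an equality. For the pure Hubbard model we may take $D=0$ and $\kappa=\Delta_{\rm at}=U$. The bound is then positive for $U>2(1+\sqrt2)h$, which is the threshold found for the charge gap in Ref. [8].

## 3. Results and Discussion

We take planar PPP with $n\ge2$ rings, transfer integral $t$ within the rings, and $0<t'\le t$ between them. Consider the positive vector equal to $\sqrt2$ on the para carbons and $1$ elsewhere. The adjacency matrix multiplies each of its entries by at most $1+\sqrt2$, so its norm is at most $1+\sqrt2$. Hence $g\le(3+2\sqrt2)t$. It also follows that the U–V matrix $\gamma$ is positive definite for $V<(\sqrt2-1)U\approx0.414U$. This includes the ratio $V/U=0.3996$ of Ref. [4].

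Suppose that the charged sites number $k$, form $c$ connected groups and fill $m$ complete rings. They span $k-c+m$ bonds, and $m\le k/6$. In the U–V model, therefore,

$$
W(q)\ge k(U/2-V)+V(c-m). \tag{12}
$$

For $V<3U/7$ we can thus take $\kappa=U-7V/3$. The choice $\gamma'_{xx}=V$ gives $D\le4V$. For $V\le2U/5$, the right side of (12) is at least $U-V$ when $m=0$, and at least $3U-6V\ge U-V$ when $m\ge1$. In that range $\Delta_{\rm at}=U-V$.

For the Ohno interaction we write

$$
\gamma_{xy}=\frac U{\sqrt\pi}\int_0^\infty ds\,s^{-1/2}e^{-s}e^{-s\alpha r_{xy}^2}.
$$

Each Gaussian matrix is positive semidefinite. Its off-diagonal row sums are below $1/2$ for $s\ge s_0$, where $s_0$ depends only on $\alpha$ and the shortest interatomic distance. So $\gamma$ is positive definite, and we can take $\kappa=\frac U2\,{\rm erfc}\sqrt{s_0}$. On a bond $yz$ we have $|\gamma_{xy}-\gamma_{xz}|\le{\rm const}/(1+r_{xy}^2)$, which is summable along a straight chain. In both models, then, $1/\kappa$ and $D$ are bounded independently of $n$.

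**The ground state.** From now on, unless stated otherwise, the network is connected, its sublattices have equal size, and $\gamma$ is positive definite. After the transformation $d_{x\uparrow}=c_{x\uparrow}$, $d_{x\downarrow}=\epsilon_xc^\dagger_{x\downarrow}$, a state with $S^z=0$ is a square matrix $C$ indexed by the up and down configurations.

We use Lieb's theorem [13], as extended to positive definite $\gamma$ in Ref. [14]: the lowest state with $S^z=0$ is unique, and its matrix $C$ can be chosen positive semidefinite. This state $\psi_0$ is a singlet in the Hubbard model [13]. By uniqueness it remains one along the linear interpolation to $\gamma$. The diagonal entries of $C$ belong to configurations with no charged site. Since ${\rm Tr}\,C>0$, we have $J\psi_0=\psi_0$.

We need a small extension of the spin sign rule [14,15]. Let $\Pi$ project on single occupancy of all sites of a set $S$, and let $x,y\in S$ lie on opposite sublattices. In the transformed variables,

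$$
S_x^+S_y^-=-(d_x^\dagger d_y)\otimes(d_x^\dagger d_y),\qquad 1-q_z^2=\nu_z\otimes\nu_z+(1-\nu_z)\otimes(1-\nu_z),
$$

where $\nu_z=d_z^\dagger d_z$. Thus $-\Pi S_x^+S_y^-$ is a sum of operators $O\otimes O$ with $O$ real. Each has ground state expectation ${\rm Tr}(COCO^{\rm T})\ge0$. By spin rotation invariance, $\langle\Pi\,\mathbf S_x\cdot\mathbf S_y\rangle\le0$. The singlet projector $P^s_{xy}$ therefore satisfies

$$
\langle\Pi P^s_{xy}\rangle\ge\langle\Pi\rangle/4. \tag{13}
$$

**The triplet state.** Let $\Delta_I$ and $\Delta_T$ be the excitation energies of the lowest ionic singlet and the lowest triplet. Every one-photon state has excitation energy at least $\Delta_I$. Put $\tau_x^2=\sum_yt_{xy}^2$ and $p_x=\langle q_x^2\rangle$, and let $T_x$ be the sum of the hopping terms at $x$.

The operator $T_x$ describes hopping of amplitude $\tau_x$ between $x$ and one normalized orbital, so $\|T_x\|=2\tau_x$. It connects only neutral with charged states of $x$. Hence $|\langle T_x\rangle|\le4\tau_x\sqrt{p_x(1-p_x)}$.

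We now use the single-mode estimate of Feynman [16]. The vector $q_x\psi_0$ is an ionic singlet of squared norm $p_x$. The vector $2S^z_x\psi_0$ is a triplet of squared norm $1-p_x$. For both operators, $\langle O(H-E_0)O\rangle=\frac12\langle[O,[H,O]]\rangle=-\frac12\langle T_x\rangle$. Therefore

$$
\Delta_Ip_x\le2\tau_x\sqrt{p_x(1-p_x)},\qquad \Delta_T(1-p_x)\le2\tau_x\sqrt{p_x(1-p_x)}.
$$

Both gaps are positive, which forces $0<p_x<1$. We conclude that *at any coupling, and for every site,*

$$
\Delta_T\,\Delta_I\le4\tau_x^2,\qquad p_x\le4\tau_x^2/\Delta_I^2. \tag{14}
$$

The constant in the first inequality is optimal. For ethylene the two gaps are $\frac12[\sqrt{(U-V)^2+16t^2}\mp(U-V)]$, and their product is $4t^2$. For PPP, an ortho carbon gives $\Delta_T\Delta_I\le8t^2$.

**The dark singlets.** Let $X=\Pi X\Pi$ be a Hermitian, rotationally invariant function of the spins in $S$. Suppose that $\langle X\rangle=0$ and that $Q=X^2$ is a projector with $Q\ge\Pi P^s_{xy}$, for some $x,y\in S$ on opposite sublattices. Then $X\psi_0$ is a covalent singlet orthogonal to $\psi_0$.

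Let $T_S$ contain the hopping terms that touch $S$. The operator $X$ commutes with $H-T_S$, whatever the range of $\gamma$, and $XT_SX=0$. Hence

$$
\langle X(H-E_0)X\rangle=-\langle QT_S\rangle\le\sqrt{\langle Q\rangle}\,\|\Pi T_S\psi_0\| .
$$

Assign each bond of $T_S$ to one of its ends in $S$. The terms assigned to a site $z$ contribute only if $z$ is charged before the hop. With $\sigma=\sum_{z\in S}\tau_z^2$, Eqs. (13) and (14) give

$$
\|\Pi T_S\psi_0\|\le\sum_{z\in S}2\tau_z\sqrt{p_z}\le\frac{4\sigma}{\Delta_I},\qquad \langle Q\rangle\ge\frac14\Big(1-\frac{4\sigma}{\Delta_I^2}\Big).
$$

For $\Delta_I^2>4\sigma$, the mean excitation energy of $X\psi_0$ therefore obeys

$$
-\frac{\langle QT_S\rangle}{\langle Q\rangle}\le\frac{8\sigma}{\sqrt{\Delta_I^2-4\sigma}}. \tag{15}
$$

Such an $X$ exists whenever $N\ge4$. Take $S$ to consist of $x$, $y$ and any third site. Three spins form two doublets and a quartet. Let $X_1$ and $X_2$ act as two different Pauli matrices on the doublet label, and as zero on the quartet. Every combination $X=X_1\cos\varphi+X_2\sin\varphi$ squares to the doublet projector, whose range contains all states with $x,y$ in a singlet. Since $X$ changes sign under $\varphi\to\varphi+\pi$, some angle gives $\langle X\rangle=0$.

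In PPP we can make the state totally symmetric. Let $x,w$ be the para carbons of the first ring and $\bar x,\bar w$ their inversion images. Inversion exchanges the sublattices. Every point group operation either fixes these four sites or exchanges $x\leftrightarrow\bar x$ and $w\leftrightarrow\bar w$.

Couple each of the pairs $(x,\bar x)$ and $(w,\bar w)$ to a singlet s or a triplet t. The two states of total spin zero, ss and tt, are both even under the exchange. The two spin-one multiplets st and ts are both odd. Let $X_1,X_2$ act as Pauli matrices on each of these twofold labels, and as zero on all other states. They commute with the point group, and their common square $Q$ satisfies $Q\ge\Pi P^s_{x\bar x}$. With $\varphi$ chosen as before, $X\psi_0$ has all the symmetry labels of the ground state. Thus (15) bounds the $2^1A_g^+$ gap, with $\sigma\le10t^2$.

**The ordering.** Combining (2) and (15) gives the main result.

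*Consider a connected alternant network with equal sublattices, $N\ge4$, at most three bonds per site, $|t_{xy}|\le t$ and positive definite $\gamma$. If $\Delta_*\ge11t$, then the lowest excited singlet is covalent, and its excitation energy satisfies*

$$
\Delta_{\rm dark}\ \le\ \frac{80t^2}{\sqrt{\Delta_*^2-40t^2}}\ <\ \Delta_*\ \le\ \Delta_I. \tag{16}
$$

*For PPP the same upper bound holds for the $2^1A_g^+$ state.*

For PPP the condition holds for all $t$ below a positive threshold independent of $n$. This is so for the Ohno interaction, and for the U–V model with $V<(\sqrt2-1)U$. The separation between the two-photon and one-photon states then stays positive in the polymer limit.

The argument also applies to aggregates of chains that meet the same hypotheses. Interchain interactions of this kind cannot reverse the order at strong coupling, provided $1/\kappa$ and $D$ stay bounded.

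The lower bound (2) is asymptotically attained by the one-photon state. In the U–V model with $V\le2U/5$, let $S=\{x,y\}$ be an inter-ring bond and put $Y=(q_x-q_y)T_{xy}\Pi/4t'$. Then $Y\psi_0$ is an ionic singlet, and

$$
Y^\dagger Y=\Pi P^s_{xy}\equiv Q,\qquad Y^\dagger q_xY=Y^\dagger q_yY=Y^\dagger T_SY=0 .
$$

Its mean excitation energy is $U-V-\langle QT_S\rangle/\langle Q\rangle$. By the estimate (15), this is at most $U-V+O(t^2/U)$.

For even $n$ we choose the central bond, and the state has $B_u$ symmetry. For odd $n$, the bond and its inversion image are disjoint, so the two corresponding vectors overlap by at most $\sqrt{p_x}=O(t/U)$. The $B_u$ component then has weight $\frac12+O(t/U)$, while the other component obeys (2). In both cases we obtain, uniformly in $n$ as $t/U\to0$,

$$
\Delta(1^1B_u^-)=U-V+O(U^{1/3}t^{2/3}),\qquad \Delta(2^1A_g^+)=O(t^2/U),\qquad \Delta_T=O(t^2/U). \tag{17}
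$$

The restriction on $V$ in the ordering result is close to the best possible. Let $3U/7<V<U/2$. By (12), every nonzero configuration has $W\ge V-m(7V-3U)$. Once $n(7V-3U)>V$, the only minima of $W$ are the two configurations with alternating charges on all sites. For such an $n$ and small enough $t$, the two lowest states are singlets of opposite alternancy symmetry, and the ordering fails. Our range $V/U<0.414$ therefore cannot be extended past $3/7\approx0.429$.

**Localized dark states.** In the U–V model, the flip $R_j$ of ring $j$ alone about the long axis is an exact symmetry. Local reflections of this kind are known to localize particles in flat-band models [17]. The $n$ flips commute with one another, with $J$ and with spin. An excitation that reverses the parity of ring $j$ can therefore never pass that parity to another ring, at any coupling.

Let $x$ be a para carbon of ring $j$, and let $y,y'$ be its neighbours in that ring. With $S=\{x,y,y'\}$, put

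$$
X_j=\frac2{\sqrt3}\,\Pi\,\mathbf S_x\cdot(\mathbf S_y-\mathbf S_{y'}).
$$

Its square is the doublet projector of the three spins. It is odd under $R_j$ and even under the other flips, so $\langle X_j\rangle=0$. Equation (15) applies with $\sigma\le7t^2$, and different $j$ give different symmetry sectors.

Hence, *for $\Delta_*\ge11t$, there are $n$ mutually orthogonal covalent singlet eigenstates below the optical gap, one for each ring. Each has the parity of that ring alone reversed, and an excitation energy of at most $56t^2/\sqrt{\Delta_*^2-28t^2}$.*

The sectors $j$ and $n+1-j$ are exactly degenerate. A calculation whose only spatial symmetry is the exchange of the two halves will label one combination of them $A$ and the other $B$. This suggests that the state found on the two central rings in Ref. [4] is such a combination, and not the totally symmetric $2^1A_g^+$ state. It would then correspond to the nearly length-independent $^1B_{2u}^+$ state of Ref. [5]. This identification is an interpretation, and we have not proved it.

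**Range of validity.** The condition $\Delta_*\ge11t$ is restrictive. For PPP with $V=0$ it is met when $U\ge23t$. For the $U$ and $V$ of Ref. [4], which lie close to the charge ordering boundary, we have $\kappa=0.76$ eV and $D\le18$ eV. The condition is then met for $t\le3$ meV, far below the physical 2.4 eV. We have therefore not proved the ordering at the physical transfer integral, and Ref. [5] indicates that it is false there for the Ohno interaction. The inequalities (14) and the conservation of ring parities do hold at the parameters of Ref. [4].

## 4. Summary

We have obtained a size-independent lower bound on the optical gap of alternant systems with intersite interactions, including unscreened Coulomb interactions along a chain. The bound follows from a cancellation between charge histories related by alternancy symmetry. Together with upper bounds on the covalent excitations, it proves that $2^1A_g^+$ lies below $1^1B_u^-$ in strongly correlated PPP of every length. In the U–V model this holds for $V<(\sqrt2-1)U$, and it fails for long chains just beyond $V=3U/7$. In the same regime each ring carries an immobile dark singlet below the optical gap. The product of the triplet and ionic singlet gaps is at most $8t^2$ at any coupling. Locating the crossover at intermediate coupling still requires numerical work.
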